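\documentclass[10pt,a4paper,oneside]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\usepackage[a4paper,total={5.6in,8.7in}]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\PP}{\mathbf{P}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\FF}{\mathbf{F}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\sm}{sm}
\DeclareMathOperator{\cm}{cm}
\numberwithin{equation}{section}

\title[Lins Neto families of every degree and dimension]{Explicit integration of Lins Neto families of every degree and dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

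\begin{document}

\begin{abstract}
Lins Neto's pencils of plane foliations of degrees two, three and four show that the degree and the singularities of a foliation do not bound the degree of its first integral. Guillot, Mendes, Mendson and Puchuri recently integrated these pencils explicitly. We remove the restrictions on the degree and on the dimension. For all \(n\geq2\) and \(d\geq2\) we construct, and integrate with Dixon's elliptic functions, a family of foliations by curves of degree \(d\) on \(\PP^n\) with \(\lfloor (n+1)/3\rfloor\) parameters. The singular points are isolated, non-degenerate and linearizable, with constant rational exponents, while the Zariski closures of the leaves have unbounded degree. If \(n=2\), if \(d=2\), or if \(d-1\) is divisible by \(2\) or \(3\), we obtain families whose general leaf is algebraic exactly when the parameters are Eisenstein rationals, and we determine their integrable members in positive characteristic.
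\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The Poincar\'e Problem \cite{poincare} asks for a bound on the degree of a rational first integral of a plane foliation in terms of the degree of the foliation and of the exponents of its singular points. It can be stated in any dimension. A foliation by curves \(\mathcal F\) of degree \(d\) on \(\PP^n\) is induced by a homogeneous polynomial vector field of degree \(d\) on \(\CC^{n+1}\), and its singular points are the lines along which this field is a multiple of the radial field \(R\). We call a singular point \emph{periodic} if, in suitable local coordinates, the foliation is generated by
\[\lambda_1y_1\partial_{y_1}+\dots+\lambda_ny_n\partial_{y_n},\qquad \lambda_i\in\ZZ\setminus\{0\}.\]
Such a point is isolated and non-degenerate, has \(n-1\) independent local meromorphic first integrals, and is determined analytically by its \emph{exponents} \((\lambda_1:\dots:\lambda_n)\). The Zariski closures of the very general leaves of \(\mathcal F\) are fibers of a rational map \cite{bonnet}; let \(\delta(\mathcal F)\) be their degree. By B\'ezout's theorem, a bound on the degrees of a set of generators of the field of rational first integrals gives a bound on \(\delta(\mathcal F)\). The problem is then to bound \(\delta(\mathcal F)\) in terms of \(n\), \(d\) and the exponents. For positive results under further hypotheses, see the survey \cite{correa}.

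Lins Neto \cite{linsneto} proved that there is no such bound for \(n=2\) and \(d=2,3,4\), by means of three pencils \(\mathcal F^d_\alpha\). Pulling back the last one by power maps, he also obtained examples of degree \(3e+1\) with leaves of unbounded genus (\cite[Sect.~3.2]{linsneto}; see \cite[Sect.~5]{pereira}). McQuillan \cite{mcquillan} and Guillot \cite{guillot} recognized the three pencils as quotients of the linear foliations on \(E\times E\), where \(E\) is the elliptic curve with multiplication by a primitive cubic root of unity \(\omega\). The main theorem of Guillot, Mendes, Mendson and Puchuri \cite[Thm.~1.1]{GMMP} writes down the quotient map for \(\mathcal F^4\) in terms of Weierstrass functions, and thereby parametrizes the leaves of the three pencils.

We extend this explicit integration to families of every degree and dimension. We know of no earlier examples of this kind with \(n\geq 3\). The difficulty there is to keep the singular points isolated and non-degenerate.

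\begin{theorem}\label{thm:main}
Let \(n\geq2\), \(d\geq2\) and \(1\leq k\leq (n+1)/3\). There exist a family \(\mathcal F_\alpha\) of foliations by curves of degree \(d\) on \(\PP^n\), given by vector fields depending affinely on \(\alpha\in\CC^k\), and a finite set \(\Sigma\subset\CC\), such that, for \(\alpha\in(\CC\setminus\Sigma)^k\):
\begin{enumerate}
\item all singular points of \(\mathcal F_\alpha\) are periodic, and their number and exponents do not depend on \(\alpha\);
\item the general leaves are given, in terms of Dixon's elliptic functions and radicals, by formula~\eqref{eq:solution};
\item for every \(D\), only finitely many of these \(\alpha\) belong to \(\QQ(\omega)^k\) and satisfy \(\delta(\mathcal F_\alpha)\leq D\).
\end{enumerate}
Suppose that \(n=2\), or that \(d-1\) is divisible by \(2\) or \(3\), or that \(d=2\) and \(4k\leq n+1\). Then the family can be chosen so that, moreover,
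\begin{enumerate}\setcounter{enumi}{3}
\item the general leaf of \(\mathcal F_\alpha\) is an algebraic curve if and only if \(\alpha\in\QQ(\omega)^k\).
\end{enumerate}
\end{theorem}

A foliation of degree one with periodic singular points is determined by its exponents. Hence, in every dimension, the problem stated above has a solution in degree one and in no higher degree. Item~(4) is not obtained when \(n\geq3\) and \(d=6,8,12,14,\dots\). In these degrees, for \(k=1\) and \(\alpha\in\QQ(\omega)\), the closures of the general leaves of our foliations are surfaces. We do not know whether they can be made curves.

The construction starts from a shorter form of the theorem of \cite{GMMP}. Let \(\sm\) and \(\cm\) be Dixon's functions, which satisfy \(\sm^3+\cm^3=1\). We will see in Proposition~\ref{prop:four} that
\begin{equation}\label{eq:phi}
\Phi(u,v)=\left(\frac{\sm v}{\sm u}:\frac{\cm v}{\cm u}:1\right)
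\end{equation}
maps the foliation \(\mathcal L_\alpha\) generated by \(\partial_u+\alpha\partial_v\) to \(\mathcal F^4_\alpha\). To describe the other degrees, put
\begin{equation}\label{eq:M}
M(\mu)=\frac{\sm u\,\cm u}{\sm v\,\cm v}\cdot\frac{\sm^3v-\mu}{\sm^3u-\mu},\qquad (\xi_1,\xi_2,\xi_3)=(M(0),M(1),M(\infty)),
\end{equation}
so that \(\xi_1\xi_2\xi_3=1\), and define polynomials \(P_j(X,Y)\), \(j\in\ZZ\), by
\[P_{-1}=Y,\quad P_0=1,\quad P_1=X,\quad P_{j+3}=3XP_{j+2}-3YP_{j+1}+P_j.\]
Throughout, \(r=d-1\), \(\theta=1+2\omega\), and \(N\) is the norm of \(\ZZ[\omega]\).

\begin{theorem}\label{thm:plane}
For \(d\geq2\), let \(\mathcal T^d_\alpha\) be the foliation of \(\PP^2\) given by
\begin{equation}\label{eq:cheb}
\begin{aligned}
\dot X&=P_{r+1}+\alpha P_{1-r}-X(P_r+\alpha P_{-r}),\\
\dot Y&=-P_{r-1}-\alpha P_{-r-1}+Y(P_r+\alpha P_{-r}).
\end{aligned}
\end{equation}
\begin{enumerate}
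\item It is birationally the quotient, by a group of order \(162r^2\), of the pull-back of \(\mathcal L_\alpha\) to the square of the Fermat curve of degree \(3r\). Its general leaves are obtained by setting \(v=\alpha u+\beta\), with \(\beta\) constant, in
\[X=\tfrac13\textstyle\sum_i\xi_i^{1/r},\qquad Y=\tfrac13\sum_i\xi_i^{-1/r},\qquad\text{where }\prod_i\xi_i^{1/r}=1.\]
\item For all but finitely many \(\alpha\), it has degree \(d\) and its singular points are periodic.
\item If \(\alpha=p/q\), with \(p,q\in\ZZ[\omega]\) coprime and \(\theta\nmid p-q\), its general leaf has degree \(6r(N(p)+N(q))\) and genus \(1+\frac32r(r-1)(N(p)+N(q))\).
\end{enumerate}
\end{theorem}

In particular, the genus is unbounded in each degree \(d\geq3\). In degree two, the birational model takes a simple form in all dimensions.

\begin{theorem}\label{thm:quad}
For \(n\geq2\), let \(\mathcal Q^n_\alpha\) be the quadratic foliation of \(\PP^n\) given by
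\begin{equation}\label{eq:quad}
\begin{aligned}
\dot X&=2(X^2-Y)+\alpha(1-XY),\\
\dot Y&=XY-1-2\alpha(Y^2-X),\\
\dot W_j&=W_j^2-(X+\alpha Y)W_j+\alpha\qquad(1\leq j\leq n-2).
\end{aligned}
\end{equation}
For all but finitely many \(\alpha\), its singular points are periodic. The map from \(E\times E\times(\PP^1)^{n-2}\) to \(\PP^n\) defined by
\[X=\tfrac13\textstyle\sum_i\xi_i,\qquad Y=\tfrac13\sum_i\xi_i^{-1},\qquad W_j=M(\mu_j)\]
is birationally the quotient by a group of order \(162\), and maps the foliation generated by \(\partial_u+\alpha\partial_v\) to \(\mathcal Q^n_\alpha\).
\end{theorem}

Finally, the integrability criterion of \cite[Thm.~1.5]{GMMP} extends to the new families.

\begin{theorem}\label{thm:charp}
Consider one of the families constructed for item~(4) of Theorem~\ref{thm:main}, over an algebraically closed field of characteristic \(p\nmid6(d-1)\), and suppose that no \(\alpha_j\) equals \(1\). Then \(\mathcal F_\alpha\) is \(p\)-closed if and only if \(p\equiv2\pmod3\) or \(\alpha\in\FF_p^k\).
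\end{theorem}

As in \cite{guillot} and \cite{GMMP}, we lift foliations to homogeneous vector fields with a homogeneous first integral. The lifts used there have elliptic solutions. We show that other lifts have algebraic solutions when \(\alpha\in\QQ(\omega)\), and that both kinds have a local normal form that is stable under direct sums. The polynomials \(P_j\) are the classical Chebyshev polynomials of type \(A_2\) \cite{HW}. Formula \eqref{eq:phi} is in the spirit of the monomial maps between products of Fermat varieties of \cite{SK}; for the surface \((E\times E)/\langle\omega\rangle\), see also \cite[Sect.~3]{RU}.

\section{The families in the plane}

\subsection{Dixon's elliptic functions}\label{sec:dixon}
These are the solutions of
\[\sm'=\cm^2,\qquad\cm'=-\sm^2,\qquad\sm0=0,\quad\cm0=1\]
(see \cite{dixon}). Their period lattice \(\Lambda\) is a multiple of \(\ZZ[\omega]\), and \(u\mapsto(\sm u:\cm u:-1)\) identifies \(E=\CC/\Lambda\) with the cubic \(a_1^3+a_2^3+a_3^3=0\). The coordinate lines cut the cubic transversely along the nine flexes \(E[3]\).

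The map \(\mathrm{diag}(\omega,1,1)\) acts on \(E\) as multiplication by \(\omega\). The map \(\mathrm{diag}(\omega,\omega^2,1)\) preserves \(\dd u\) and commutes with it, so it is the translation by a generator \(t_0\) of \(E[\theta]\simeq\ZZ/3\ZZ\). A cyclic permutation of the coordinates is the translation by a point \(t_1\in E[3]\setminus E[\theta]\), and a transposition has linear part \(-1\).

The leaves of \(\mathcal L_\alpha\) on \(E\times E\) are algebraic if and only if \(\alpha\in\QQ(\omega)\). For \(\alpha=p/q\) in lowest terms, they are the fibers of \(qv-pu\colon E\times E\to E\). They are embedded by \(t\mapsto(qt,pt+\beta)\), \(t\in E\), and have degree \(N(p)+N(q)\) for the product polarization.

\subsection{The family of degree four}
The foliation \(\mathcal F^4_\alpha\) is induced by
\[A_4=(x^4+\alpha y^2z^2)\partial_x+(y^4+\alpha x^2z^2)\partial_y+(z^4+\alpha x^2y^2)\partial_z,\]
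which differs by a multiple of \(R\) from the field \(\frac13X_4+\alpha Y_4\) of \cite[Sect.~2.2]{GMMP}. In the chart \(z=1\) it induces
\begin{equation}\label{eq:affine4}
(x^3-1)(x-\alpha y^2)\partial_x+(y^3-1)(y-\alpha x^2)\partial_y.
\end{equation}

\begin{proposition}\label{prop:four}
The map \(\Phi\) of \eqref{eq:phi} is birationally the quotient of \(E\times E\) by the group of order nine generated by \(\omega\) and the translation by \((t_0,t_0)\). It maps \(\mathcal L_\alpha\) to \(\mathcal F^4_\alpha\).
\end{proposition}

\begin{proof}
Write \(s=\sm u\), \(c=\cm u\) and \(\Phi=(x:y:1)\). The equations \(s^3+c^3=1=x^3s^3+y^3c^3\) are generically equivalent to
\begin{equation}\label{eq:inverse}
s^3=\frac{1-y^3}{x^3-y^3},\qquad c^3=\frac{x^3-1}{x^3-y^3}.
\end{equation}
Thus a general fiber is one orbit of the group. For \(D=\partial_u+\alpha\partial_v\),
\[Dx=-\frac{c^2}{s}(x-\alpha y^2),\qquad Dy=\frac{s^2}{c}(y-\alpha x^2).\]
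By \eqref{eq:inverse}, the field \eqref{eq:affine4} equals \(hD\), where
\begin{equation}\label{eq:h}
h=sc\,(y^3-x^3),\qquad h^3=(1-y^3)(x^3-1)(y^3-x^3).\qedhere
\end{equation}
\end{proof}

\begin{remark}
The isogeny \((u,v)\mapsto(\theta u,v-u)\) has kernel \(\langle(t_0,t_0)\rangle\). Hence \(\Phi\) identifies \(\PP^2\) birationally with \((E\times E)/\langle\omega\rangle\), and \(\mathcal F^4_\alpha\) with the linear foliation whose slope \(\lambda\) satisfies \(\alpha=\theta\lambda+1\). This recovers the description in \cite[Thm.~1.1]{GMMP}.
\end{remark}

\subsection{The families of arbitrary degree}\label{sec:cheb}
The functions \eqref{eq:M} are
\[(\xi_1,\xi_2,\xi_3)=(x^3,y^3,z^3)/xyz.\]
On the torus \(\xi_1\xi_2\xi_3=1\), the field \(A_4/(3xyz)\) induces
\begin{equation}\label{eq:riccati}
\dot\xi_i=\xi_i^2-\ell\xi_i+\alpha,\qquad\ell=\tfrac13\textstyle\sum_j(\xi_j+\alpha\xi_j^{-1}).
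\end{equation}
By \eqref{eq:h}, along this field,
\begin{equation}\label{eq:udot}
(3\dot u)^6=\textstyle\prod_{i<j}(\xi_i-\xi_j)^2.
\end{equation}

\begin{proof}[Proof of item~(1) of Theorem~\ref{thm:plane}]
On the torus \(\eta_1\eta_2\eta_3=1\), the invariants of the permutation group \(\mathfrak S_3\) are the polynomials in \(X=\frac13\sum\eta_i\) and \(Y=\frac13\sum\eta_i^{-1}\), and \(P_j=\frac13\sum\eta_i^j\). The symmetric field
\[\dot\eta_i=\eta_i\,(\eta_i^r+\alpha\eta_i^{-r}-P_r-\alpha P_{-r})\]
descends to \eqref{eq:cheb}. The map \(\xi_i=\eta_i^r\) sends it to \(r\) times \eqref{eq:riccati}. With Proposition~\ref{prop:four}, this gives the parametrization.

Let \(C\) be the curve \(\sum a_i^{3r}=0\), mapped to \(E\) by \((a_i)\mapsto(a_i^r)\). For \((a,a')\in C\times C\), put \(z_i=a_i'/a_i\) and \(\eta_i=z_i^3/(z_1z_2z_3)\), so that \(\eta_i^r=\xi_i\). The vector \((a_i^{3r})\) is orthogonal to \((1,1,1)\) and to \((z_i^{3r})\), which determines it up to scale. Hence \((a,a')\mapsto(z_1:z_2:z_3)\) is the quotient by the \(9r^2\) diagonal automorphisms of \(C\), acting simultaneously on both factors. The map \(z\mapsto\eta\) is the quotient by \(\mathrm{diag}(\omega,\omega^2,1)\), which lifts to \(C\times C\) by acting on \(a'\) alone. The map \(\eta\mapsto(X,Y)\) is the quotient by \(\mathfrak S_3\), which lifts as well. The composite is therefore Galois of degree \(9r^2\cdot3\cdot6\).
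\end{proof}

For \(r=1\), we denote the Galois group by \(\Gamma\). By Section~\ref{sec:dixon}, it acts on \(E\times E\) by affine maps with scalar linear parts, and its translations form the group of order \(27\) generated by \(E[\theta]^2\) and \((t_1,t_1)\).

For \(j\geq1\), the recurrence shows that \(P_j-3^{j-1}X^j\) and \(P_{-j}-3^{j-1}Y^j\) have degree less than \(j\). Let \(V_d\) be the homogeneous field of degree \(d\) in \((X,Y,Z)\) that restricts to \eqref{eq:cheb} on \(Z=1\) and satisfies \(V_d(Z)=0\). The map \((P_r,P_{-r})\) extends to a homogeneous map
\begin{equation}\label{eq:pir}
\pi_r\colon\CC^3\to\CC^3
\end{equation}
of degree \(r\), with last component \(Z^r\). It vanishes only at the origin, so it is finite, and it sends \(V_d\) to \(rV_2\).

For \(d=2\), system \eqref{eq:cheb} consists of the first two equations of \eqref{eq:quad}, and the discriminant in \eqref{eq:udot} is \(27\Delta/Z^4\), where
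\[\Delta=3X^2Y^2-4(X^3+Y^3)Z+6XYZ^2-Z^4.\]
Thus \(\mathcal T^2_\alpha\) is tangent to the tricuspidal quartic \(\Delta=0\) and to its bitangent \(Z=0\). These conditions characterize Lins Neto's pencil \(\mathcal F^2\) \cite[Sect.~2.4]{GMMP}. The singular points lie on \(Z\Delta=0\), because at a zero of \eqref{eq:riccati} the three \(\xi_i\) are roots of one quadratic polynomial.

\subsection{The family of degree three}
The pencil \(\mathcal F^3\) is the transform of \(\mathcal F^2\) by the Cremona involution based at the three cusps \cite[Sect.~2.4]{GMMP}. With indices modulo \(3\), put
\[l_j=\omega^{2j}X+\omega^jY+Z,\qquad b_j=\tfrac13(\omega^j-\omega^{2j}\alpha).\]
The lines \(l_j=0\) join the cusps, \(\sum b_j=0\), and
\[V_2(l_j)=b_jl_{j+1}l_{j+2}+(3b_{j+1}+b_{j+2})l_jl_{j+1}+(b_{j+1}+3b_{j+2})l_jl_{j+2}.\]
In the coordinates \(x_j=1/l_j\), the pencil \(\mathcal F^3\) is therefore induced by
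\[A_3=\sum_jx_j^2\bigl(b_jx_j+(b_{j+1}+3b_{j+2})x_{j+1}+(3b_{j+1}+b_{j+2})x_{j+2}\bigr)\partial_{x_j}.\]
Its leaves are parametrized through those of \(\mathcal T^2_\alpha\).

\section{Singular points and direct sums}

We use the following result of Lins Neto (\cite{linsneto}; see also \cite[Sects.~1, 2.3 and~2.4]{GMMP}). \emph{For \(d=2,3,4\) and all but finitely many \(\alpha\), the foliation \(\mathcal F^d_\alpha\) has degree \(d\), and each of its singular points is non-degenerate and has a first integral \(y_1^ay_2^b\), with \(a,b\in\ZZ\setminus\{0\}\), in suitable local coordinates.} Thus there is a finite set \(\Sigma\), which we take to contain \(1\), outside of which the singular points of \(V_2\), \(A_3\) and \(A_4\) are periodic.

\subsection{Periodic germs}
We call a germ of a holomorphic vector field \emph{periodic} if it has an isolated zero and its flow is the identity at some time \(T\neq0\). Cartan's averaging linearizes the resulting action of the circle. Hence a singular point of a foliation is periodic if and only if some local generator is periodic. By Poincar\'e's linearization theorem, a germ whose linear part is a non-zero scalar is periodic.

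If \(V\) is homogeneous of degree \(r+1\) on \(\CC^m\), and \(\sigma\) is a non-vanishing local function with \(R(\sigma)=\sigma\), then \(\sigma^{-r}V\) projects to a local vector field on \(\PP^{m-1}\). Changing \(\sigma\) multiplies this field by an arbitrary unit.

\begin{lemma}\label{lem:pullback}
Let \(\pi\colon\CC^m\to\CC^m\) be a finite homogeneous map sending a homogeneous polynomial field \(V'\) to a field \(V\) of degree \(r+1\geq2\). If the singular points of \(V\) are periodic, so are those of \(V'\).
\end{lemma}

\begin{proof}
A singular point of \(V'\) is mapped to one of \(V\). Near the latter, choose \(\sigma\) so that the projection \(U\) of \(\sigma^{-r}V\) has a period \(T\). The projection \(U'\) of \((\sigma\circ\pi)^{-r}V'\) is a holomorphic lift of \(U\) by a finite map. Its zero is therefore isolated, and its flow at time \(T\) is a deck transformation, which has finite order.
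\end{proof}

Applied to \eqref{eq:pir}, this proves item~(2) of Theorem~\ref{thm:plane}.

\subsection{Normalized vector fields}

\begin{definition}
A homogeneous polynomial field \(V\) of degree \(d=r+1\geq2\) on \(\CC^m\) is \emph{normalized} if, near every \(x\neq0\) with \(V(x)\in\CC x\), there is a non-vanishing holomorphic function \(\rho\) such that
\[R(\rho)=\rho,\qquad V(\rho)=\rho^{d},\]
and such that the projection of \(\rho^{-r}V\) to \(\PP^{m-1}\) is periodic at \([x]\), with a period in \(2\pi\ii\ZZ\).
\end{definition}

For instance, \(w^d\partial_w\) on \(\CC\) is normalized, with \(\rho=w\). The singular points of a normalized field are periodic.

\begin{proposition}\label{prop:sum}
If \(B_1\) on \(\CC^{m_1}\) and \(B_2\) on \(\CC^{m_2}\) are normalized fields of the same degree, then so is their sum on \(\CC^{m_1}\times\CC^{m_2}\).
\end{proposition}

\begin{proof}
Let \((x_1,x_2)\neq0\) be a point where the sum is radial. We may suppose that \(x_1\neq0\). Let \(\rho_1\) be the function attached to \(B_1\) at \(x_1\), and \(U_1\) the projection of \(\rho_1^{-r}B_1\). We take \(\rho=\rho_1\). In the local coordinates \([x_1]\) and \(\zeta=x_2/\rho_1(x_1)\) of the projective space, the projection of \(\rho^{-r}(B_1+B_2)\) is the direct sum of \(U_1\) and of the field \(B_2-R\) in the variable \(\zeta\). It suffices to prove that \(B_2-R\) is periodic at each of its zeros \(\zeta_0\), with a period in \(2\pi\ii\ZZ\).

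If \(\zeta_0=0\), the linear part is \(-\mathrm{Id}\), and we are done. Otherwise \(B_2\) is radial at \(\zeta_0\), and we have \(\rho_2\) and \(U_2\) there. Since \(B_2=R\) at \(\zeta_0\), we have \(\rho_2(\zeta_0)^r=1\). In the coordinates \(([\zeta],\rho_2)\),
\[B_2-R=\rho_2^r\,U_2+(\rho_2^r-1)\rho_2\,\partial_{\rho_2},\]
so the zero is isolated. The function \(f=\rho_2^{-r}-1\) is a local coordinate on the \(\rho_2\)-line, and \(\dot f=rf\). Let \(T\in2\pi\ii\ZZ\) be a period of \(U_2\). Along an orbit close to \(\zeta_0\), the function \(\rho_2\) stays close to \(\rho_2(\zeta_0)\) and returns to its initial value at time \(T\). Meanwhile \([\zeta]\) follows \(U_2\) during the time
\[\int_0^T\rho_2^r\,\dd t=T+\int_0^T\dd\log\rho_2=T,\]
and so returns too.
\end{proof}

\subsection{Clocks}
We now explain how to normalize a field without changing its foliation.

\begin{definition}
A \emph{clock} for a homogeneous field \(V\) on \(\CC^m\) is a multivalued function \(G\) on \(\PP^{m-1}\) such that \(g=V(G)\) is a non-zero algebraic function, \(\kappa=V(g)/g\) is a polynomial, and one of the following holds:
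\begin{itemize}
\item \(G\) is algebraic (an \emph{algebraic clock});
\item \(\sm G\) is algebraic, and a positive power of \(g\) is a polynomial vanishing at all singular points (an \emph{elliptic clock}).
\end{itemize}
\end{definition}

If \(V\) has degree \(r+1\), then \(g\) and \(\kappa\) are homogeneous of degree \(r\). The field \(\widehat V=V-\frac{\kappa}{r}R\) induces the same foliation as \(V\), and
\begin{equation}\label{eq:clock}
\widehat V(G)=g,\qquad\widehat V(g)=0.
\end{equation}

\begin{proposition}\label{prop:clock}
If \(V\) has a clock and its singular points are periodic, then \(\widehat V\) is normalized.
\end{proposition}

\begin{proof}
Let \([x]\) be a singular point. Choose coordinates \(y\) on a small polydisc centered at \([x]\), and a function \(\sigma\) of degree one on the punctured cone \(\Omega\) over it, such that
\[\sigma^{-r}\widehat V=U+\varphi(y)\,\sigma\partial_\sigma,\qquad U=\textstyle\sum\lambda_iy_i\partial_{y_i},\quad\lambda_i\in\ZZ\setminus\{0\}.\]
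The flow \(\phi_t\) of this field is defined on \(\Omega\) for all imaginary \(t\), and it commutes with the homotheties.

We claim that, for some non-zero \(T\in2\pi\ii\ZZ\),
\begin{equation}\label{eq:claim}
\phi_T=\mathrm{id},\qquad\int_0^T\sigma^{-r}\circ\phi_t\,\dd t=0.
\end{equation}
Consider the finitely valued functions \(g_0(y)=g\sigma^{-r}\) and \(G(y)\); for an elliptic clock, replace \(G\) by \((\sm G,\cm G)\). For almost every \(y\), the circle described by \(y\) under the imaginary flow of \(U\) avoids their zeros, poles and branch points. There is an integer \(\nu\geq1\), independent of \(y\), such that all their branches return after \(\nu\) turns. Since \(g=\sigma^rg_0\) is constant along the orbit, \(\sigma^r\) returns after \(\nu\) turns, and \(\sigma\) after \(r\nu\) turns. This gives the first identity, with \(T=2\pi\ii r\nu\). By \eqref{eq:clock}, the increment of \(G\) along the closed orbit is
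\[\int_0^Tg_0\circ\phi_t\,\dd t=g\int_0^T\sigma^{-r}\circ\phi_t\,\dd t.\]
For an algebraic clock it is zero. For an elliptic clock it lies in \(\Lambda\) and tends to zero with \(y\), because \(g_0\) does, so it is zero for small \(y\). Both identities extend to \(\Omega\) by analyticity, which proves the claim.

The function
\[\tau=\frac1T\int_0^Tt\,\sigma^{-r}\circ\phi_t\,\dd t\]
is holomorphic on \(\Omega\) and homogeneous of degree \(-r\). Integrating by parts and using \eqref{eq:claim}, we get \(\sigma^{-r}\widehat V(\tau)=\sigma^{-r}\), that is, \(\widehat V(\tau)=1\). As \(\widehat V\) is radial at \(x\), Euler's relation shows that \(\tau(x)\neq0\). After shrinking the polydisc, we may put
\[\rho=(-r\tau)^{-1/r}=\sigma\chi(y),\]
with \(\chi\) a unit. Then \(R(\rho)=\rho\) and \(\widehat V(\rho)=\rho^d\).

The field \(\rho^{-r}\widehat V\) runs through each of the above closed orbits in the time
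\[\int_0^T\chi^r\circ\phi_t\,\dd t=\oint\frac{\dd\rho}{\rho}\in2\pi\ii\ZZ.\]
This time depends continuously on \(y\), so it is the constant \(T\chi(0)^r\neq0\). It is thus a period of the projection \(\chi^{-r}U\).
\end{proof}

\section{The families in higher dimensions}

\subsection{The case of degree two}\label{sec:quad}

\begin{proof}[Proof of Theorem~\ref{thm:quad}]
By \eqref{eq:riccati}, the three \(\xi_i\) solve the Riccati equation satisfied by the \(W_j\). The other solutions are those having a constant cross-ratio with them. By \eqref{eq:M}, these are the functions \(M(\mu)\) with \(\mu\) constant. This proves the assertion on the foliations. Since \(\mu_j\) is a cross-ratio of \(W_j,\xi_1,\xi_2,\xi_3\), the map is the quotient by \(\Gamma\), acting on each \(\mu_j\) through the group \(\mathfrak S_3\) of homographies that permute \(0\), \(1\) and \(\infty\).

Let \(\alpha\notin\Sigma\). For \(n=2\) we know that the singular points are periodic. For \(n=3\), the foliation is induced by
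\[B=V_2+(W^2-\ell W+\alpha Z^2)\partial_W,\qquad\ell=X+\alpha Y.\]
At \((0:0:0:1)\), in the chart \(W=1\), the linear part is \(-\mathrm{Id}\). Any other singular point lies over a singular point of \(V_2\). Choose \(\sigma(X,Y,Z)\) so that \(\sigma^{-1}V_2\) projects to a field \(U(y)\) with a period \(T\), and put \(w=W/\sigma\). Then \(\sigma^{-1}B\) projects to
\[U+(w^2+f_1(y)w+f_0(y))\partial_w,\]
with \(f_0\) and \(f_1\) holomorphic. This field has isolated zeros. Its flow at time \(T\) acts on each fiber \(\{y\}\times\PP^1\) by a homography which, for general \(y\), permutes the three distinct points \(Z\xi_i/\sigma\). Hence \(6T\) is a period.

Put \(\zeta_i=Z\xi_i\) and \(G=(W-\zeta_1)/(\zeta_2-\zeta_1)\). Any two functions \(f,f'\) among \(W,\zeta_1,\zeta_2\) satisfy \(B(f-f')=(f+f'-\ell)(f-f')\). Therefore
\[g=B(G)=(W-\zeta_2)G,\qquad B(g)=(2W-\ell)g,\]
and \(G\) is an algebraic clock for \(B\), with \(\kappa=2W-\ell\).

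For \(n>3\), put \(W=W_1\) and \(w_j=W_j-W_1\) for \(j\geq2\). Then \(\dot w_j=w_j^2+\kappa w_j\). After subtracting \(\kappa R\), the homogenization of \eqref{eq:quad} becomes \(\widehat B+\sum w_j^2\partial_{w_j}\). This field is normalized, by Propositions~\ref{prop:clock} and~\ref{prop:sum}.
\end{proof}

\subsection{Clocks for the plane families}\label{sec:clocks}
Let \(\alpha\notin\Sigma\). In each of the following cases, \(\kappa\) depends affinely on \(\alpha\).

\subsubsection*{Arbitrary degree} Take \(G=u\) for the field \(V_d\). By \eqref{eq:udot}, \(g^6\) is a constant multiple of \((Z^2\Delta)\circ\pi_r\). This polynomial defines an invariant curve, independent of \(\alpha\), that contains all the singular points. Hence \(u\) is an elliptic clock.

\subsubsection*{Degree four} We have \(A_4(x^3-y^3)=3(x^3+y^3)(x^3-y^3)\), and similarly for the other two differences. For \(G=\sm^3u=(z^3-y^3)/(x^3-y^3)\), this gives
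\[g=3(z^3-x^3)G,\qquad\kappa=6z^3.\]
Hence \(G\) is an algebraic clock for \(A_4\).

\subsubsection*{Degree three} Put
\[Q_2=\textstyle\sum x_jx_{j+1},\qquad Q_1=\sum x_j^2-2Q_2,\qquad Q_3=x_0^2-x_0x_1-x_0x_2-2x_1x_2,\]
so that \(Q_3^2=x_0^2Q_1+4x_1x_2Q_2\). Using \(\sum b_j=0\), one finds
\[A_3\left(\frac{Q_2}{x_0x_1x_2}\right)=0,\qquad A_3(Q_1)=Q_1\sum_jb_j(2x_j^2+4x_{j+1}x_{j+2}).\]
For \(f=x_0^2Q_1/(x_1x_2Q_2)\), it follows that \(A_3(f)=3b_0Q_3f\). Thus
\[G=\sqrt{1+4/f}=\frac{Q_3}{x_0\sqrt{Q_1}}\qquad\text{satisfies}\qquad g=-6b_0\,\frac{x_1x_2Q_2}{x_0\sqrt{Q_1}}.\]
Here \(b_0\neq0\), since \(\alpha\neq1\), and every other factor of \(g\) defines an invariant curve. Hence \(G\) is an algebraic clock for \(A_3\).

\subsubsection*{Degrees \(2e+1\) and \(3e+1\)} The field \(A_3\) has the form \(\sum x_jH_j(x)\partial_{x_j}\). So does \(A_4\), in the coordinates \((x_0,x_1,x_2)=(x-y,y-z,z-\omega x)\). Following Lins Neto, consider
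\[\frac1e\sum_jy_jH_j(y_0^e,y_1^e,y_2^e)\,\partial_{y_j},\]
which has degree \(2e+1\) or \(3e+1\), and which \(x_j=y_j^e\) sends to the original field. Its singular points are periodic by Lemma~\ref{lem:pullback}, and the pull-back of \(G\) is an algebraic clock for it. Its leaves are parametrized by extracting \(e\)-th roots.

\subsection{Proof of Theorem~\ref{thm:main}}
Choose a pencil of fields \(V_\alpha\) of degree \(d\) on \(\CC^m\), with a clock \(G\), as follows:
\begin{itemize}
\item if \(r\) is divisible by \(2\) or \(3\), one of the pencils just constructed, with \(m=3\);
\item if \(d=2\) and \(4k\leq n+1\), the pencil \(B\) of Section~\ref{sec:quad}, with \(m=4\);
\item otherwise, the pencil \(V_d\), with \(m=3\).
\end{itemize}
The clock is algebraic in the first two cases and elliptic in the third. On \(\CC^{n+1}=(\CC^m)^k\times\CC^{n+1-mk}\), with coordinates \((\mathbf x_1,\dots,\mathbf x_k,w_1,w_2,\dots)\), let \(\mathcal F_\alpha\) be induced by
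\begin{equation}\label{eq:family}
\sum_{j=1}^k\widehat V_{\alpha_j}(\mathbf x_j)+\sum_iw_i^d\,\partial_{w_i}.
\end{equation}

By Propositions~\ref{prop:clock} and~\ref{prop:sum}, this field is normalized for \(\alpha\in(\CC\setminus\Sigma)^k\). Its singular points are therefore periodic. Being non-degenerate, they vary holomorphically with \(\alpha\). Their exponents are rational and the parameter set is connected, so the exponents are constant. This proves~(1).

Let \(\psi_j(u)\) be a lift to \(\CC^m\) of the parametrization, found above, of a general leaf of \(V_{\alpha_j}\). Write \(G_j\) and \(g_j\) for its clock and the derivative of the clock. By \eqref{eq:clock}, the general solution of \eqref{eq:family} is
\begin{equation}\label{eq:solution}
\begin{gathered}
\mathbf x_j=\left(\frac{\gamma_j}{g_j(\psi_j(u_j))}\right)^{1/r}\psi_j(u_j),\qquad w_i=\bigl(r(c_i-t)\bigr)^{-1/r},\\
t=s_j+\gamma_j^{-1}G_j(\psi_j(u_j))\qquad(1\leq j\leq k),
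\end{gathered}
\end{equation}
with constants \(\gamma_j\neq0\), \(s_j\) and \(c_i\). For \(k=1\) this is a parametrization by \(u_1\). For \(k>1\), the last equations also tie the \(u_j\) together. This proves~(2).

Let \(\alpha_j=p_j/q_j\) in lowest terms. The first three coordinates of \(\mathbf x_j\) define a linear projection \(\PP^n\dashrightarrow\PP^2\). It maps the closure of a very general leaf dominantly to that of a general leaf of one of our plane foliations. Linear projections do not increase degrees, so this plane curve has degree at most \(\delta(\mathcal F_\alpha)\). The plane foliation is related to \(\mathcal L_{\alpha_j}\) by a generically finite correspondence that does not depend on \(\alpha_j\). A bound on \(\delta(\mathcal F_\alpha)\) therefore bounds the degree \(N(p_j)+N(q_j)\) of the leaves of \(\mathcal L_{\alpha_j}\). This proves~(3).

The same projection shows that the general leaf can be algebraic only if every \(\alpha_j\) lies in \(\QQ(\omega)\). Suppose that this is so. If \(n=2\), the general leaf is then algebraic. For any \(n\), the point \(\mathbf x_j(t)\) moves on an algebraic curve, cut by \(g_j=\gamma_j\) on the cone over a leaf. If the clock is algebraic, \(t\) is a non-constant algebraic function on this curve. All the coordinates in \eqref{eq:solution} are then algebraic functions of \(t\), which proves~(4).\qed

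\begin{remark}
Suppose that the clock is elliptic, \(k=1\), \(n\geq3\) and \(\alpha\in\QQ(\omega)\). Both \(\mathbf x_1(t)\) and \((w_i(t))_i\) move on algebraic curves, so the closure of a general leaf has dimension at most two. If it were a curve, the functions \(g/w_1^r=r\gamma_1(c_1-t)\) and \(\sm u=\sm(\gamma_1(t-s_1))\) would be algebraically dependent, which they are not. The closure is thus a surface, as stated in the Introduction.
\end{remark}

\begin{example}
For \(d=4\), the summand in \eqref{eq:family} is
\[\widehat A_4=(x^4-2xz^3+\alpha y^2z^2)\partial_x+(y^4-2yz^3+\alpha x^2z^2)\partial_y+(\alpha x^2y^2-z^4)\partial_z.\]
With \(v=\alpha u+\beta\) and \(\sm^3u=\gamma(t-s)\), its general solution is
\[(x,y,z)=\left(\frac{\gamma}{3(\sm^3u-\sm^3v)}\right)^{1/3}\left(\frac{\sm v}{\sm u},\frac{\cm v}{\cm u},1\right).\]
\end{example}

\section{The degree and the genus of the plane leaves}

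\begin{proof}[Proof of item~(3) of Theorem~\ref{thm:plane}]
Put \(\nu=N(p)+N(q)\), and let \(L\simeq E\) be a general fiber of \(I=qv-pu\), with the coordinate \(t\) of Section~\ref{sec:dixon}. An element of \(\Gamma\) acts on the values of \(I\) by an affine map with the same linear part, so only translations preserve \(L\). A translation in \(j(t_1,t_1)+E[\theta]^2\) changes \(I\) by an element of \(j(q-p)t_1+E[\theta]\). As \(\theta\nmid q-p\), this can vanish only if \(3\mid j\). The stabilizer of \(L\) is therefore generated by \(t\mapsto t+t_0\), which fixes the \(\xi_i\). Hence the image of \(L\) in the \(\xi\)-torus is birational to \(E'=E/\langle t_0\rangle\), and no non-trivial element of \(\mathfrak S_3\) preserves it.

On \(L\), the zeros and poles of the \(\xi_i\) are the \(9N(q)\) points where \(u\in E[3]\) and the \(9N(p)\) points where \(v\in E[3]\). They give \(3\nu\) points of \(E'\). At each one, the orders of \((\xi_1,\xi_2,\xi_3)\) are a permutation of \(\pm(2,-1,-1)\), and all three positions of the entry \(\pm2\) occur.

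Let \(\widetilde L\to E'\) be the normalized cover, of degree \(r^2\), defined by \(\eta_i^r=\xi_i\) and \(\prod\eta_i=1\). We claim that it is connected. Otherwise, by Kummer theory, there would be a prime \(l\) and integers \(m_i\), not all congruent modulo \(l\), such that \(\prod\xi_i^{m_i}\) is an \(l\)-th power in \(\CC(E')\). Comparing orders, \(l\) divides \(3m_i-\sum_jm_j\) for each \(i\). This forces \(l=3\) and \(3\mid\sum m_j\), and then \(\xi_1/\xi_2=(x/y)^3\) is a cube in \(\CC(E')\). But \(t\mapsto t+t_0\) multiplies \(x/y\) by \(\omega^a\), where \(a\) is an integer congruent to \(q-p\) modulo \(\theta\). Since \(\omega^a\neq1\), this is a contradiction.

Over each of the \(3\nu\) points, the cover has \(r\) points of ramification index \(r\), and it is unramified elsewhere. By the Riemann--Hurwitz formula, \(\widetilde L\) has genus \(1+\frac32r(r-1)\nu\). Its image in the \(\eta\)-torus has trivial stabilizer in \(\mathfrak S_3\), so \(\widetilde L\) maps birationally onto the closure of a leaf of \(\mathcal T^d_\alpha\). At each of the \(3r\nu\) points above, the orders of the \(\eta_i\) are again a permutation of \(\pm(2,-1,-1)\). A general linear combination of \(X\) and \(Y\) has a double pole at each of them, and no other poles. The degree is thus \(6r\nu\).
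\end{proof}

\section{The families in positive characteristic}

The fields used for item~(4) of Theorem~\ref{thm:main} have coefficients in \(\ZZ[\omega,1/(6r)][\alpha]\), and the algebraic identities above remain valid in characteristic \(p\nmid6r\). A foliation by curves is \emph{\(p\)-closed} if the \(p\)-th power of a local generator is tangent to it. This is equivalent to algebraic integrability (see \cite[Sect.~6.1]{GMMP}). By Hochschild's formula, the foliation induced by a homogeneous field \(V\) is \(p\)-closed if and only if \(V^p\) is a combination of \(V\) and \(R\) with rational coefficients.

\begin{proof}[Proof of Theorem~\ref{thm:charp}]
The maps relating our plane foliations to \(\mathcal F^4_\alpha\), and \(\mathcal Q^3_\alpha\) to the product of \(\mathcal F^4_\alpha\) with a line of constants, have degrees prime to \(p\). They are separable, and so preserve \(p\)-closedness in both directions. By \cite[Thm.~1.5]{GMMP}, for \(p>3\) and finite \(\alpha\), the foliation \(\mathcal F^4_\alpha\) is \(p\)-closed if and only if \(p\equiv2\pmod3\) or \(\alpha\in\FF_p\). This settles the case \(n=2\). It remains to show that, when the clock is algebraic, \eqref{eq:family} induces a \(p\)-closed foliation if and only if each \(\widehat V_{\alpha_j}\) does.

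The summands commute, so the \(p\)-th power of their sum is the sum of their \(p\)-th powers. Taking components gives the direct implication. Conversely, suppose that \(\widehat V^p=f\widehat V+f'R\). The functions \(G\) and \(g\) lie in a separable extension of the function field, and \(\widehat V^p\) annihilates both, by \eqref{eq:clock}. Evaluating on \(g\) gives \(f'=0\), and evaluating on \(G\) then gives \(f=0\). Similarly, \((w^d\partial_w)^p\) annihilates \(w^{-r}\), and so vanishes. Hence the \(p\)-th power of \eqref{eq:family} is zero.
\end{proof}

\begin{remark}
For \(p\equiv2\pmod3\), Proposition~\ref{prop:four} also yields an explicit first integral for every \(\mathcal F^4_\alpha\). Let \(F\in\FF_p[S]\) be a primitive of \((S(1-S))^{(p-2)/3}\); it exists because this polynomial has degree less than \(p-1\). With \(S=s^3=(1-y^3)/(x^3-y^3)\), we have \(\dd F(S)=3(sc)^p\,\dd u\), where \(\dd u\) stands for the invariant form \(\dd s/c^2\). Likewise, \(\dd F(x^3S)=3(xysc)^p\,\dd v\). The rational function
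\[(xy)^{-p}F(x^3S)-\alpha F(S)\]
thus has differential \(3(sc)^p(\dd v-\alpha\,\dd u)\). It is a first integral, and it is not a \(p\)-th power.
\end{remark}

\begin{thebibliography}{GMMP26}

\bibitem[Bon06]{bonnet}
\textsc{P.~Bonnet}, Minimal invariant varieties and first integrals for algebraic foliations, \emph{Bull. Braz. Math. Soc. (N.S.)} \textbf{37} (2006), 1--17.

\bibitem[Cor21]{correa}
\textsc{M.~Corr\^ea}, Analytic varieties invariant by foliations and Pfaff systems, arXiv:2108.05676 (2021).

\bibitem[Dix90]{dixon}
\textsc{A.~C. Dixon}, On the doubly periodic functions arising out of the curve \(x^3+y^3-3\alpha xy=1\), \emph{Quart. J. Pure Appl. Math.} \textbf{24} (1890), 167--233.

\bibitem[Gui02]{guillot}
\textsc{A.~Guillot}, Sur les exemples de Lins Neto de feuilletages alg\'ebriques, \emph{C. R. Math. Acad. Sci. Paris} \textbf{334} (2002), 747--750.

\bibitem[GMMP26]{GMMP}
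\textsc{A.~Guillot}, \textsc{L.~G. Mendes}, \textsc{W.~Mendson}, and \textsc{L.~Puchuri}, Explicit integration, birational models and symmetries of Lins Neto's exceptional families of foliations, arXiv:2608.21954 (2026).

\bibitem[HW88]{HW}
\textsc{M.~E. Hoffman} and \textsc{W.~D. Withers}, Generalized Chebyshev polynomials associated with affine Weyl groups, \emph{Trans. Amer. Math. Soc.} \textbf{308} (1988), 91--104.

\bibitem[LN02]{linsneto}
\textsc{A.~Lins Neto}, Some examples for the Poincar\'e and Painlev\'e problems, \emph{Ann. Sci. \'Ecole Norm. Sup. (4)} \textbf{35} (2002), 231--266.

\bibitem[McQ01]{mcquillan}
\textsc{M.~McQuillan}, \emph{Non-commutative Mori theory}, preprint, IHES, 2001.

\bibitem[Per02]{pereira}
\textsc{J.~V. Pereira}, On the Poincar\'e problem for foliations of general type, \emph{Math. Ann.} \textbf{323} (2002), 217--226; arXiv:math/0104185.

\bibitem[Poi91]{poincare}
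\textsc{H.~Poincar\'e}, Sur l'int\'egration alg\'ebrique des \'equations diff\'erentielles du premier ordre et du premier degr\'e, \emph{Rend. Circ. Mat. Palermo} \textbf{5} (1891), 161--191.

\bibitem[RU15]{RU}
\textsc{X.~Roulleau} and \textsc{G.~Urz\'ua}, Chern slopes of simply connected complex surfaces of general type are dense in \([2,3]\), \emph{Ann. of Math. (2)} \textbf{182} (2015), 287--306; arXiv:1402.5801.

\bibitem[SK79]{SK}
\textsc{T.~Shioda} and \textsc{T.~Katsura}, On Fermat varieties, \emph{T\^ohoku Math. J. (2)} \textbf{31} (1979), 97--115.

\end{thebibliography}
\end{document}
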